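\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}\newcommand{\uu}{\mathfrak u}
\newcommand{\nn}{\mathfrak n}\newcommand{\fs}{\mathfrak s}\newcommand{\zz}{\mathfrak z}\newcommand{\fg}{\mathfrak g}
\newcommand{\N}{\mathcal N}\newcommand{\CC}{\mathcal C}\newcommand{\HH}{\mathcal H}\newcommand{\OO}{\mathcal O}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\pa}{par}
\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Parabolic Conjugation and the Dimension of Nested Punctual Hilbert Schemes}
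\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the modality of a parabolic subgroup of the general linear group on the nilpotent cone of its Lie algebra. When an end block is large, we compute it exactly for three blocks, and for almost all sequences of block sizes in general. This gives the exact dimensions of the corresponding nilpotent commuting varieties and nested punctual Hilbert schemes of the plane. For arbitrary block sizes, we show that the modality determines the dimension of the nilpotent commuting variety, and we classify the nested punctual Hilbert schemes of expected dimension.
\end{abstract}
\tableofcontents

\section{Introduction}
When an algebraic group acts with infinitely many orbits, one asks on how many parameters they depend. This number is the modality. For a parabolic subgroup $P$ of $\mathrm{GL}_n$ it is known when the modality vanishes. Hille and R\"ohrle \cite{HR} settled the action on the nilradical. Boos and Bulois \cite{BB}, following Murray \cite{Mu}, settled the action on the cone $\N_\pp$ of nilpotent matrices in $\pp=\mathrm{Lie}\,P$.

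The modality $m(\pp)$ of the latter action governs the geometry of commuting varieties \cite{GG} and of nested Hilbert schemes \cite{BE}. In the infinite cases, the methods of \cite{BB} bound it from below. Our aim is to compute it.

Let $K$ be algebraically closed of characteristic zero. Given $\bd=(d_1<\dots<d_p=n)$, let $P$ be the stabilizer of a flag $K^n=V\supset V^1\supset\dots\supset V^p=0$ with $\dim V/V^i=d_i$. Let $\HH(\bd)$ be the Hilbert scheme of chains $z_1\subset\dots\subset z_p$ of subschemes of $\mathbb A^2$ which are supported at the origin and have lengths $d_1,\dots,d_p$. We write the block sizes of $P$ as $\bb=(d_1,a_1,\dots,a_r)$, and put
\[\ba=(a_1,\dots,a_r),\qquad k=\sum a_i=n-d_1,\qquad \beta=\max a_i.\]
Let $Q(\ba)$ be the maximum of
\[q(\alpha)=\sum_t\sum_{i\le j}\alpha_{i,t}\,\alpha_{j,t+1}-\sum_{i,t}\binom{\alpha_{i,t}}2\]
over all arrays of non-negative integers with $\sum_{t\in\mathbb Z}\alpha_{i,t}=a_i$ for each $i$.

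\begin{Mtheorem}
Let $k\ge1$. There is an integer $\gamma(\ba)$ such that, for every $d_1\ge\binom k2$,
\[m(\pp)=\gamma(\ba)-k+1\qquad\text{and}\qquad\dim\HH(\bd)=d_1+\gamma(\ba).\]
If $r\le2$, or if $r$ is arbitrary and $160\beta\le k$, then
\[\gamma(\ba)=Q(\ba).\]
In the second case it suffices to maximize over arrays supported on $0\le t\le3$. For every $\ba$,
\[0\le\gamma(\ba)-\Big\lfloor\frac{k^2}4\Big\rfloor+\sum_i\binom{a_i}2\le(2\beta-1)^2.\]
\end{Mtheorem}

The proportion of compositions $\ba$ of $k$ with $160\beta\le k$ tends to $1$ as $k$ grows. Two explicit cases, valid for $d\ge\binom{2a}2$ and $d\ge\binom k2$ respectively, are
\[\dim\HH(d,d+a,d+2a)=d+a+\lfloor a^2/2\rfloor,\]
\[\dim\HH(d,d+1,\dots,d+k)=d+\lfloor k^2/4\rfloor.\]

Two further results need no hypothesis on the block sizes. First, the variety $\CC(\N_\pp)$ of commuting pairs in $\N_\pp$ satisfies
\[\dim\CC(\N_\pp)=\dim\pp-1+m(\pp)\]
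(Theorem \ref{dist}). Boos and Bulois asked whether $\dim\CC(\N_\pp)\ge\dim\pp$ for every infinite action \cite[Section 7]{BB}, so the answer is yes. Second, Theorem \ref{class} lists all $\bd$ with $\dim\HH(\bd)=n-1$; the case $p=2$ is in \cite{BB}.

We do not obtain a formula for all parabolics. The range $d_1<\binom k2$ remains open, and for $r\ge3$ and $160\beta>k$ we have in general only bounds.

In Section \ref{red} we replace the large block by a second flag on a space of dimension $k$. A reduction of this kind for orbit counts over finite fields is due to Evseev \cite{Ev}, and the number $\binom k2$ already occurs there. Gradings give $\gamma\ge Q$ in Section \ref{low}. The main work is the opposite inequality, proved in Section \ref{up}. We bound the parameters inside each block in terms of its Jordan type, and those between the blocks by the number of generators of a coadjoint stabilizer. A degeneration then leaves an extremal problem of Tur\'an type. Section \ref{hilb} transfers the results to Hilbert schemes.

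For $r=1$, the number $\gamma$ is the modality of the unitriangular group on its Lie algebra; see \cite{So,Li} for the corresponding problem over finite fields. Our main concern is the interaction of several blocks.

\section{Theoretical background}
Let $A$ be a finite-dimensional unital $K$-algebra. The group $A^\times$ acts by conjugation on the nilpotent cone $\N_A$. Write $A^x$ for the centralizer of $x$. For an irreducible closed stable subset $Y\subset\N_A$, put
\[\pa Y=\dim Y+\min_{x\in Y}\dim A^x-\dim A.\]
Thus the pairs $(x,y)$ with $x$ general in $Y$ and $y\in A^x$ form an irreducible variety of dimension $\dim A+\pa Y$. The \emph{modality} $m(A)$ is the maximum of $\pa Y$. By Rosenlicht's theorem, it is also the largest dimension of a variety $T$ with a morphism $T\to\N_A$ under which every orbit has finite preimage. For $Y\subset A$, we denote by $\CC(Y)$ the set of commuting pairs in $Y$.

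Consider triples $(x,y,v)\in\CC(\pp)\times V$ with $K[x,y]v=V$. The group $P$ acts freely on them. Via the ideals $\{f: f(x,y)v\in V^i\}$, the orbits are the points of the nested Hilbert scheme of $\mathbb A^2$, and $\HH(\bd)$ corresponds to nilpotent $x$ and $y$ \cite{BE}. When convenient, we allow $0\le d_1\le\dots\le d_p$ with $d_p\ge1$.

We use three classical facts.
\begin{itemize}
\item A nilpotent orbit $\OO\subset\mathfrak{gl}_a$ meets the strictly upper triangular matrices in dimension $\frac12\dim\OO$ \cite{Sp}.
\item A triangle-free graph on $N$ vertices has at most $N^2/4$ edges (Mantel).
\item Such a graph is bipartite if all its degrees exceed $2N/5$ \cite{AES}.
\end{itemize}

\section{Translation to pairs of flags}\label{red}
\subsection{Modality and commuting varieties}
For Borel subalgebras, the next theorem is essentially contained in \cite{GMR}. Our proof uses a limit of non-nilpotent orbits, as in the theory of sheets \cite{BK}.

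\begin{theorem}\label{dist}
We have $\dim\CC(\N_A)\le\dim A-1+m(A)$. Equality holds if $0$ and $1$ are the only central idempotents of $A$, in particular for $A=\pp$.
\end{theorem}
\begin{proof}
The nilpotent elements of $A^x$ have codimension at least one, and exactly one if $A^x$ is local. This proves the inequality. Now choose $Y$ of maximal dimension subject to $\pa Y=m(A)$. It suffices to show that $A^x$ is local for general $x\in Y$.

Suppose not. There are finitely many conjugacy classes of idempotents. Hence $Y=\overline{A^\times. Y_0}$, where $Y_0$ is an irreducible component of $Y\cap A^\varepsilon$ for an idempotent $\varepsilon\ne0,1$. Put $\delta=\dim A/A^\varepsilon>0$. For general $x\in Y_0$, put $c=\dim A^x$ and $c_0=\dim(A^x\cap A^\varepsilon)$. Since $\ad x$ is nilpotent on $[\varepsilon,A]\neq0$, we have $c>c_0$. The fibre of $A^\times\times^{(A^\varepsilon)^\times}Y_0\to Y$ over $x$ has dimension at least $c-c_0$, so
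\[\dim Y\le\delta+\dim Y_0-(c-c_0).\]

Let $W=\overline{A^\times.(Y_0+K\varepsilon)}$. By uniqueness of the Jordan decomposition, $\dim W=\delta+\dim Y_0+1$, and all centralizers on $W$ have dimension at least $c_0$. Let $\tau$ be the trace of the regular representation, scaled so that $\tau(\varepsilon)=1$. For $z\in W$, the element $z(z-\tau(z))$ is nilpotent. Therefore $Y\subset W\cap\ker\tau\subset\N_A$.

A component $Y'\supset Y$ of $W\cap\ker\tau$ has dimension $\delta+\dim Y_0$. It satisfies $\pa Y'\ge\pa Y$ and $\dim Y'>\dim Y$, a contradiction.
\end{proof}

\subsection{Removing the large block}
Let $X=V^1$, and let $\qq\subset\End X$ be the stabilizer of the induced flag. Its block sizes are $\ba$. For a complete flag $G=(X=G_1\supset\dots\supset G_k\supset0)$, let $A_G$ be the stabilizer of $G$ in $\qq$, and let $\uu_G=\N_{A_G}$. This is an ideal of codimension $k$ in $A_G$. Define
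\[\gamma(\ba)=\max_G\big(\dim\CC(\uu_G)-\dim\uu_G\big).\]

\begin{lemma}\label{conn}
We have $\max_G m(A_G)=\gamma(\ba)-k+1$.
\end{lemma}
\begin{proof}
Among the flags maximizing $m(A_G)$, choose one with $\dim A_G$ maximal. By Theorem \ref{dist}, it suffices to show that $A_G$ has no central idempotents besides $0$ and $1$.

Take a basis $e_1,\dots,e_k$ adapted to both flags, with $G_j=\langle e_j,\dots,e_k\rangle$. Then $\uu_G$ is spanned by the matrix units $e_j\mapsto e_l$ with $j<l$ which lie in $\qq$. Suppose that the graph formed by these matrix units is disconnected. Then some $e_j$ and $e_{j+1}$ lie in different components. Exchanging them gives a flag $G'$ with $A_{G'}=A_G\oplus K\eta$, where $\eta$ is the matrix unit $e_{j+1}\mapsto e_j$.

As $\eta$ is the only matrix unit of $A_{G'}$ joining two of the components, $K\eta$ is an ideal, with quotient $A_G$. Hence $m(A_{G'})\ge m(A_G)$, contrary to the choice of $G$.
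\end{proof}

\begin{proposition}\label{stable}
For every $d_1$ we have $m(\pp)\le\gamma(\ba)-k+1$. If $d_1=\binom k2$, there is $Y\subset\N_\pp$ with $\pa Y=\gamma(\ba)-k+1$ such that, for general $x\in Y$, some pair $(x,y)\in\CC(\pp)$ has a cyclic vector.
\end{proposition}
\begin{proof}
Let $x\in\N_\pp$. Choose $g_j\in V$ whose classes generate the Jordan blocks of $V/X$, of lengths $\lambda_1\le\lambda_2\le\cdots$. Put
\[e_j=x^{\lambda_j}g_j\in X,\qquad F_j=\sum_{l\ge j}K[x]e_l.\]
The $K[x]$-module $V$ arises from $X$ by adjoining the generators $g_j$ subject to these relations.

Suppose that $x'$ yields the same $\lambda_j$, the same operator on $X$ and the same $F_j$. Then $e'_j=\sum_{l\ge j}f_{jl}(x)e_l$, and we can arrange $f_{jj}(0)\ne0$, because $e_j$ and $e'_j$ both generate $F_j/F_{j+1}$. The rule
\[g'_j\mapsto\sum_{l\ge j}f_{jl}(x)\,x^{\lambda_l-\lambda_j}g_l\]
extends the identity of $X$ to an isomorphism of modules. So $x'$ is $P$-conjugate to $x$.

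Refine $(F_j)$ to an $x$-stable complete flag $G$. The orbit of $x$ is then determined by the integers $\lambda_j$ and $\dim F_j$ and by the $\qq^\times$-orbit of $(x|_X,G)$. Let $T\to\N_\pp$ have finite preimages of orbits. After passing to a quasi-finite cover of an open subset of $T$, all choices can be made algebraically and with constant integers. Since $\qq^\times$ has finitely many orbits on complete flags, we may also conjugate $G$ to a constant flag. We obtain a morphism $T\to\uu_G$ with finite preimages of orbits, and Lemma \ref{conn} gives the inequality.

Now let $d_1=\binom k2$. Fix $G$ and vectors $e_j\in G_j\setminus G_{j+1}$. Extend $x\in\uu_G$ to $V$ by adjoining generators $g_1,\dots,g_k$ with $x^{j-1}g_j=e_j$; in particular $g_1=e_1$. Then $X\cap x^{j-1}V=G_j$. The resulting morphism $\uu_G\to\N_\pp$ therefore sends different orbits to different orbits.

It remains to find $y$. Write $xe_{j-1}=\sum_{l\ge j}c_{jl}e_l$ with $c_{jl}\in K$, and set
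\[y(X)=0,\qquad y(g_j)=g_{j-1}-\sum_{l\ge j}c_{jl}\,x^{l-j}g_l\quad(j\ge2).\]
The right side is killed by $x^{j-1}$, so this defines $y\in\pp^x$. By descending induction, $K[x,y]g_k$ contains all $g_j$, and hence equals $V$.
\end{proof}

\section{Lower bounds via gradings}\label{low}
An array $\alpha$ defines a grading of $X$: give degree $t$ to $\alpha_{i,t}$ basis vectors of the $i$-th block. Let $\qq_j$ consist of the elements of $\qq$ of degree $j$. Commutators of elements of $\qq_{\ge1}$ lie in $\qq_{\ge2}$. Counting equations, as in \cite{GR}, shows that
\begin{equation}\label{count}
\text{every component of $\CC(\qq_{\ge1})$ has dimension at least }\dim\qq_{\ge1}+\dim\qq_1.
\end{equation}

\begin{proposition}\label{lower}
We have $\gamma(\ba)\ge Q(\ba)\ge\lfloor k^2/4\rfloor-\sum_i\binom{a_i}2$.
\end{proposition}
\begin{proof}
Order the basis by increasing degree and, within each degree, by decreasing block index. For the associated flag $G$, the space $\uu_G$ contains $\qq_{\ge1}$ with codimension $\sum\binom{\alpha_{i,t}}2$. Now \eqref{count} gives $\gamma(\ba)\ge q(\alpha)$.

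For the second inequality, list the basis by increasing block index. Give degree $0$ to the first $\lfloor k/2\rfloor$ vectors and degree $1$ to the others.
\end{proof}

\section{Upper bounds}\label{up}
This section is devoted to the following theorem.

\begin{theorem}\label{upper}
For all $\ba$ we have $\gamma(\ba)\le k^2/4-\sum_i\binom{a_i}2+(2\beta-1)^2$. If $r\le2$ or $160\beta\le k$, then $\gamma(\ba)=Q(\ba)$. In the latter case, $Q(\ba)$ is attained by an array supported on four consecutive degrees.
\end{theorem}

\subsection{Notation}
Write $X=X_1\oplus\dots\oplus X_r$, so that $\qq=\bigoplus_{i\le j}\Hom(X_i,X_j)$.

\begin{definition}
Let $x_0\in\bigoplus_i\End X_i$ be nilpotent and put $\partial=\ad x_0$. Decompose each $X_i$ into Jordan blocks of $x_0$, which we call \emph{strings}. Write $|I|$ for the length of a string. Write $I\prec J$ if $I\subset X_i$ and $J\subset X_j$ with $i<j$.

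A \emph{string system} consists of these data and of $\partial$-stable subspaces $S_{IJ}\subset\Hom(I,J)$ for $I\prec J$, such that $S_{HJ}S_{IH}\subset S_{IJ}$ whenever $I\prec H\prec J$.

The \emph{weight} $w(I,J)=w(J,I)$ of two different strings is
\[
w(I,J)=\begin{cases}
\dim S_{IJ}\big/\big(\partial S_{IJ}+\sum_{I\prec H\prec J}S_{HJ}S_{IH}\big)&\text{if }I\prec J,\\[2pt]
\min(|I|,|J|)-\max\big(0,\,2-\big||I|-|J|\big|\big)&\text{if $I,J$ lie in one $X_i$.}
\end{cases}\]
The \emph{value} of the system is $\sum_I(|I|-1)+\sum_{\{I,J\}}w(I,J)$.
\end{definition}

The kernel of $\partial$ on $\Hom(I,J)$ is the space of $K[x_0]$-linear maps. Hence
\[w(I,J)\le\min(|I|,|J|).\]
If $|I|=|J|=w(I,J)$, we call the pair \emph{full}. A full pair lies in different blocks, and $S_{IJ}$ contains an isomorphism of modules. By a trace argument, such an isomorphism is not in the image of $\partial$. Composing two of them shows that \emph{the full pairs form a triangle-free graph}.

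A \emph{placement} assigns to each string $I$ an interval $\bar I\subset\mathbb Z$ with $|I|$ elements. It defines an array $\alpha$, and
\[q(\alpha)=\sum_I(|I|-1)+\sum_{\{I,J\}}\bar w(I,J),\]
where
\[\bar w(I,J)=\begin{cases}|(\bar I+1)\cap\bar J|&\text{if }I\prec J,\\
|(\bar I+1)\cap\bar J|+|\bar I\cap(\bar J+1)|-|\bar I\cap\bar J|&\text{if $I,J$ lie in one $X_i$.}\end{cases}\]
Thus a system has value at most $Q(\ba)$ as soon as it has a placement with $w\le\bar w$.

\subsection{Reduction to string systems}
The first lemma treats a single block.

\begin{lemma}\label{block}
Let $x\in\fg=\mathfrak{gl}_a$ be nilpotent, with orbit $\OO$ and centralizer $\zz$. Let $E\subset\zz$ be a linear subspace with $x+E\subset\overline\OO$. Then, summing over the strings of $x$,
\[\tfrac12\dim\OO+\dim E-\binom a2\le\sum_I(|I|-1)+\sum_{\{I,J\}}w(I,J).\]
\end{lemma}
\begin{proof}
Choose an $\mathfrak{sl}_2$-triple containing $x$, with opposite nilpotent element $f$. Grade $\fg$ accordingly, so that $x\in\fg_2$. The action of $s\in K^\times$ by $s^{j-2}$ on $\fg_j$ fixes $x$ and preserves $\overline\OO$. Passing to a limit in the Grassmannian, we may assume that $E$ is graded. Since $E$ is tangent to $\OO$ at $x$, it lies in $\zz\cap[x,\fg]=\zz_{\ge1}$.

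Let $y\in E\cap\zz_1$ and $u=[f,y]$, so that $[x,u]=y$. The orbit map is smooth, so modulo $s^3$ the line $x+sy$ is obtained by conjugating $x$ with some $\exp(-su+s^2u')$. The coefficient of $s^2$ gives $[u,y]\in[x,\fg]$. Let $\pi\in\zz_0$ be the projection onto the sum of the odd-dimensional simple $\mathfrak{sl}_2$-submodules of $K^a$. Then
\[0=\tr(\pi[u,y])=\omega([\pi,y],y),\qquad\text{where }\omega(y,y')=\tr(f[y,y']).\]
The form $\omega$ is symplectic on $\zz_1$. The operator $\ad\pi$ is skew for $\omega$ and has eigenvalues $\pm1$ on $\zz_1$. So $E\cap\zz_1$ is isotropic for a non-degenerate quadratic form, and
\[\dim E\le\dim\zz-\dim\zz_0-\tfrac12\dim\zz_1.\]
Let $m_l$ be the number of strings of length $l$. We have
\[\dim\zz=a+2\sum_{\{I,J\}}\min(|I|,|J|),\qquad\dim\zz_0=\sum m_l^2,\qquad\dim\zz_1=2\sum m_lm_{l+1}.\]
Together with $\dim\OO=a^2-\dim\zz$, this gives the claim.
\end{proof}

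The second lemma controls the parameters between the blocks. Its proof adapts the argument of Duflo and Vergne \cite{DV} on generic coadjoint stabilizers.

\begin{lemma}\label{cross}
Let $\nn\subset\End X$ be a Lie subalgebra normalized by $x_0$. Let $Y_0\subset x_0+\nn$ be an irreducible subvariety on which $c=\dim\nn^x$ is constant. Then there are $x\in Y_0$ and an $x$-stable subalgebra $\fs\subset\nn$ with
\[\dim\fs/([\fs,\fs]+[x,\fs])\ge\dim Y_0+c-\dim\nn.\]
\end{lemma}
\begin{proof}
The set $Z=\{(x,\xi)\in Y_0\times\nn^*:\xi([x,\nn])=0\}$ is a vector bundle of rank $c$ over $Y_0$. Choose a smooth point $(x,\xi)$ near which the stabilizer
\[\fs=\{u\in\nn:\xi([u,\nn])=0\}\]
has constant dimension. It is a subalgebra, and it is $x$-stable because $x$ fixes $\xi$.

Extend $u,v\in\fs$ to local sections of the bundle of stabilizers. Differentiate the identities $\xi([u,v])=0$ and $\xi([x,v])=0$ along a tangent vector $(\dot x,\dot\xi)$ of $Z$. The terms containing $\dot u$, $\dot v$ or $\dot x$ vanish, since these vectors lie in $\nn$. Hence $\dot\xi$ annihilates $[\fs,\fs]+[x,\fs]$. Moreover, $\dot\xi=0$ implies $\dot x\in\fs$. Therefore
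\[\dim Z\le\dim\nn-\dim([\fs,\fs]+[x,\fs])+\dim\fs.\qedhere\]
\end{proof}

\begin{proposition}\label{system}
Some string system has value at least $\gamma(\ba)$.
\end{proposition}
\begin{proof}
Take $G$ attaining $\gamma(\ba)$, and choose the $X_i$ using a basis adapted to $G$. Then $\uu=\uu_G$ decomposes as $\nn\oplus\bigoplus_i\uu_i$. Here $\uu_i\subset\End X_i$ is a full algebra of strictly triangular matrices, and $\nn$ is the intersection of $\uu$ with the nilradical of $\qq$.

A component of $\CC(\uu)$ of maximal dimension is the closure of $\{(x,y):x\in Y,\ y\in\uu^x\}$ for an irreducible locally closed $Y\subset\uu$. We may assume that $\dim\uu^x$, the number $c=\dim\nn^x$, and the conjugacy classes $\OO_i$ of the diagonal blocks $x_i$ are constant on $Y$.

As in \cite{Pr}, the component is stable under $\mathrm{GL}_2$, and so under $(x,y)\mapsto(x+y,y)$. Thus the image $E_i$ of $\uu^x$ in $\uu_i$ satisfies $x_i+E_i\subset\overline{\OO_i}$. Let $Y_0\subset x_0+\nn$ be a component of a general fibre of $Y\to\bigoplus\uu_i$. Then
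\[\gamma(\ba)\le\sum_i\Big(\tfrac12\dim\OO_i+\dim E_i-\binom{a_i}2\Big)+\big(\dim Y_0+c-\dim\nn\big).\]
Lemma \ref{block} bounds the first sum. Denote the last bracket by $g$.

Consider the pairs $(x,\fs)$, where $x\in\qq$ and $\fs$ is an $x$-stable subalgebra of the nilradical of $\qq$, of a fixed dimension, with $\dim\fs/([\fs,\fs]+[x,\fs])\ge g$. These conditions are closed, and Lemma \ref{cross} provides such a pair. Taking the limit under a central cocharacter of the Levi subgroup which contracts the nilradical, we obtain a pair with $x=x_0$.

By Borel's fixed point theorem, we may further assume that $\fs$ is stable under the torus which scales each string separately. Then $\fs=\bigoplus_{I\prec J}S_{IJ}$ is a string system, and $\sum_{I\prec J}w(I,J)\ge g$.
\end{proof}

\subsection{Main cases}
We call strings of length one \emph{singles} and strings of length two \emph{doubles}. Given a system, let $N$ be the number of singles and put $h=k-N$. Let $\Gamma$ be the graph of full pairs of singles. Write its number of edges as $N^2/4-\Delta$. By Mantel's theorem, $\Delta\ge0$.

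\begin{lemma}\label{crude}
The value of a string system is at most
\[\frac{k^2}4-\sum_i\binom{a_i}2-\Delta-\frac{h^2}{16}+\Big(\beta-\frac12\Big)h.\]
\end{lemma}
\begin{proof}
Pairs of singles in different blocks contribute $N^2/4-\Delta$. Pairs of singles in one block have weight $-1$, and there are at least $\sum\binom{a_i}2-(\beta-1)h$ of them. Pairs containing exactly one single contribute at most $Nh/2$.

Let $N_l$ be the number of strings of length $l$. At most $N_l^2/4$ pairs of these are full. So the remaining terms of the value sum to at most
\[\frac12\sum_{l,l'\ge2}\min(l,l')N_lN_{l'}-\frac14\sum_{l\ge2}N_l^2+\frac12\sum_{l\ge2}(l-1)N_l.\]
Comparing coefficients with $h=\sum_{l\ge2}lN_l$ shows that this is at most $\frac3{16}h^2+\frac h2$. Adding up gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a system of maximal value. By Proposition \ref{system}, this value is at least $\gamma(\ba)$. Maximizing over $h$ in Lemma \ref{crude} proves the first assertion. By Proposition \ref{lower}, it remains to find a placement with $w\le\bar w$ in the two cases.

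Let $r\le2$. Place each string of length $l$ in $X_1$ on the interval $[1-\lceil l/2\rceil,\lfloor l/2\rfloor]$. Place each string of length $l$ in $X_2$ on the same interval shifted by $1$. Then $\bar w=w$ inside the blocks, and $\bar w(I,J)=\min(|I|,|J|)$ between them.

From now on, let $160\beta\le k$. Lemma \ref{crude} and Proposition \ref{lower} give
\[\Delta+\frac{h^2}{16}\le\Big(\beta-\frac12\Big)h+\frac14.\]
Hence $h\le16\beta$, $\Delta<4\beta^2$ and $N\ge144\beta$.

\medskip\noindent\emph{Step 1: every string $I$ satisfies}
\begin{equation}\label{deg}
\sum_{u\ne I\text{ single}}w(I,u)\ge|I|\,(N/2-14\beta).
\end{equation}
We use a form of Zykov's symmetrization. Call a single \emph{poor} if its degree in $\Gamma$ is at most $N/2-3\beta$. There are fewer than $2\beta$ poor singles. Otherwise, deleting $2\beta$ of them would show that $\Gamma$ has at most
\[(N-2\beta)^2/4+2\beta(N/2-3\beta)=N^2/4-5\beta^2\]
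edges.

Inequality \eqref{deg} is clear for singles which are not poor. Let $I\subset X_i$ be any other string. Choose a single $u\subset X_j$ which is not poor, with $|i-j|$ minimal. Delete $I$ and insert $|I|$ new singles into $X_i$. For each new single $v$, set $S_{vJ}=S_{uJ}$ if $J$ comes after both $X_i$ and $X_j$, and $S_{Jv}=S_{Ju}$ if $J$ comes before both. Let its other spaces be zero.

This is again a string system. No weight between old strings decreases, since every composition through $v$ is also a composition through $u$. The vertex $v$ is adjacent to all neighbours of $u$, except those in the blocks from $X_i$ to $X_j$. These exceptions are poor by the choice of $j$, because $u$ has no neighbour in $X_j$. Thus $v$ has at least $N/2-5\beta$ neighbours. Its negative weights sum to at least $1-\beta$. Maximality of the value therefore gives
\[|I|-1+\sum_{J\ne I}w(I,J)\ge|I|\,(N/2-6\beta+1).\]
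The strings $J$ with $|J|\ge2$ contribute at most $|I|h/2\le8\beta|I|$. This proves \eqref{deg}.

The left side of \eqref{deg} is at most $N$, so all strings are singles or doubles. All degrees in $\Gamma$ exceed $2N/5$. For a double $D$, the set $U_D$ of singles $u$ with $w(D,u)=1$ misses at most $28\beta<N/5$ singles.

\medskip\noindent\emph{Step 2: placing the singles.}
By \cite{AES}, $\Gamma$ is bipartite. Both parts have size strictly between $2N/5$ and $3N/5$. Hence two vertices of one part have more than $N/5$ common neighbours, and three vertices of one part have at least one.

Orient the edges by $\prec$. To a closed walk attach the number of forward steps minus the number of backward steps. This number is zero for walks of length four. Indeed, $\prec$ has no cycles, and a directed path $u_0\to u_1\to u_2\to u_3$ forces $w(u_0,u_3)=0$. In a longer closed walk $v_0v_1v_2v_3v_4\dots$, we can replace $v_1v_2v_3$ by a common neighbour of $v_0,v_2,v_4$ without changing the number. So it is always zero.

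There is consequently an integer-valued function $t$ on the singles with $t(u')=t(u)+1$ for every edge $u\prec u'$. Its parity distinguishes the two parts. Place $u$ on $\{t(u)\}$.

\medskip\noindent\emph{Step 3: placing the doubles.}
Let $D$ be a double and $u\in U_D$. The space $S_{uD}$ or $S_{Du}$ is a nonzero submodule of a uniserial module of length two. Let $s_u\in\{1,2\}$ be its dimension, and put
\[t_u=\begin{cases}t(u)+s_u-1&\text{if }u\prec D,\\ t(u)-s_u&\text{if }D\prec u.\end{cases}\]
Let $u\prec u'$ be an edge inside $U_D$.
\begin{itemize}
\item If $u'\prec D$, then $S_{u'D}S_{uu'}$ is a proper submodule of $S_{uD}$, so $(s_u,s_{u'})=(2,1)$.
\item If $D\prec u$, then likewise $(s_u,s_{u'})=(1,2)$.
\item If $u\prec D\prec u'$, then $S_{Du'}S_{uD}=0$, so $(s_u,s_{u'})=(1,1)$.
\end{itemize}
In each case $t_u=t_{u'}$. The bounds on degrees and common neighbours show that $U_D$ induces a connected graph. Hence $t(D):=t_u$ does not depend on $u$. Place $D$ on $\{t(D),t(D)+1\}$.

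\medskip\noindent\emph{Step 4: the inequality $w\le\bar w$.}
Inside a block, two singles have $w=-1\le\bar w$, and every other pair has $w=0\le\bar w$. For pairs in different blocks which involve a single, the inequality holds by Steps 2 and 3.

Let $D\prec D'$ be doubles. Normalize $t(D)=0$ and put $\sigma=t(D')$. A single $u\in U_D\cap U_{D'}$ satisfies
\[t(u)\in\begin{cases}
\{-1,0\}\cap\{\sigma-1,\sigma\}&\text{if }u\prec D,\\
\{1,2\}\cap\{\sigma-1,\sigma\}&\text{if }D\prec u\prec D',\\
\{1,2\}\cap\{\sigma+1,\sigma+2\}&\text{if }D'\prec u.\end{cases}\]
Both parities occur, since $U_D\cap U_{D'}$ misses fewer than $2N/5$ singles. This forces $\sigma\in\{0,1,2\}$.
\begin{itemize}
\item If $\sigma=1$, then $\bar w(D,D')=2$ and there is nothing to prove.
\item If $\sigma=0$, then $\bar w(D,D')=1$. A single $u$ as above comes before both doubles or after both, and its two spaces have the same dimension. A module isomorphism in $S_{DD'}$ would carry one of them onto the other. This would give $w(u,D')=0$ or $w(D,u)=0$. So the pair is not full, and $w(D,D')\le1$.
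\item If $\sigma=2$, then again $\bar w(D,D')=1$. The compositions through a single $u$ with $t(u)=1$ are all maps $D\to D'$ which kill the socle of $D$. Those through a single with $t(u)=2$ are all maps into the socle of $D'$. Together they span a hyperplane in $\Hom(D,D')$, so $w(D,D')\le1$.
\end{itemize}
Thus $\gamma(\ba)=Q(\ba)$, and our placement attains this maximum. Finally, by the same bounds on common neighbours, any two occupied degrees of equal parity are both at distance one from some $t(u)$. So the occupied degrees lie among four consecutive integers.
\end{proof}

Two cases can be evaluated at once. For $\ba=(1,\dots,1)$ we have $h=0$ in Lemma \ref{crude}, so $\gamma=\lfloor k^2/4\rfloor$ for every $k$. For $\ba=(a,a)$,
\[q(\alpha)=a+\sum_{i,t}\alpha_{i,t}\alpha_{i,t+1}-\frac12\sum_t(\alpha_{1,t}-\alpha_{2,t+1})^2,\]
and so $\gamma=a+2\lfloor a^2/4\rfloor=a+\lfloor a^2/2\rfloor$.

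\section{Applications to Hilbert schemes}\label{hilb}
The description by cyclic triples and Theorem \ref{dist} give
\begin{equation}\label{hup}
\dim\HH(\bd)\le n-1+m(\pp).
\end{equation}
For the converse, we show that a collision of two punctual families gains a dimension.

\begin{lemma}\label{coll}
We have $\dim\HH(\bd+\bd')\ge\dim\HH(\bd)+\dim\HH(\bd')+1$. In particular, $\dim\HH(\bd)-n$ does not decrease when a block is enlarged.
\end{lemma}
\begin{proof}
Let $Z$ be the normalization of a component of $\HH(\bd)\times\HH(\bd')$ of maximal dimension, and let $U=Z\times(\mathbb A^2\setminus0)$. Map $U$ to the product of the nested Hilbert scheme of $\mathbb A^2$ with $\mathbb A^2$ by
\[\varphi(z,z',c)=\big((z_i\cup(z'_i+c))_i,\ c\big).\]
Let $W$ be the normalization of the closure of the image. It is projective over $\mathbb A^2$, and its part over $\mathbb A^2\setminus0$ is $U$. The product $\mathcal L$ of the determinants of the tautological bundles is relatively ample on $W$. Its restriction to $U$ is pulled back from an ample bundle on $Z$. The fibre of $W$ over $0$ maps finitely to $\HH(\bd+\bd')$.

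Suppose that the inequality fails. Then the complement of $U$ has codimension at least two in both normal varieties $W$ and $Z\times\mathbb A^2$. Both are therefore equal to $\operatorname{Proj}\bigoplus_jH^0(U,\mathcal L^j)$, and $\varphi$ extends to $Z\times\mathbb A^2$.

Fixing $(z,z')$, we obtain a flat family of subschemes $\zeta_c$, for $c\in\mathbb A^2$, containing $z_p$ and $z'_p+c$. The restriction maps $\OO_{\zeta_c}\to\OO_{z_p}\oplus\OO_{z'_p+c}$ form a morphism of vector bundles of equal rank. Its determinant has no zero outside the origin, hence no zero at all. But for $c=0$ a local ring cannot surject onto a product of two nonzero rings.

For the last assertion, take $\bd'=(0,\dots,0,1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
First let $d_1=\binom k2$, and take $Y$ from Proposition \ref{stable}. Cyclic triples with $x\in Y$ define chains supported on a fixed line. These chains form a set of dimension at least $n+\pa Y=d_1+\gamma(\ba)+1$.

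Decompose such a chain according to its support. This bounds the same dimension by the maximum of $\sum_j\big(1+\dim\HH(\bd^{(j)})\big)$ over all decompositions $\bd=\sum_j\bd^{(j)}$. By Lemma \ref{coll}, this maximum is $1+\dim\HH(\bd)$. Hence $\dim\HH(\bd)\ge d_1+\gamma(\ba)$, and the same lemma extends the inequality to all $d_1\ge\binom k2$.

With \eqref{hup} and Proposition \ref{stable} we get
\[d_1+\gamma(\ba)\le\dim\HH(\bd)\le n-1+m(\pp)\le d_1+\gamma(\ba).\]
The assertions on $\gamma(\ba)$ are Proposition \ref{lower} and Theorem \ref{upper}.
\end{proof}

We finish with arbitrary $\bd$. Curvilinear chains show that $\dim\HH(\bd)\ge n-1$. Say that $\bb$ \emph{dominates} $(c_1,\dots,c_s)$ if it can be cut into $s$ consecutive segments whose sums are at least $c_1,\dots,c_s$, respectively.

\begin{theorem}\label{class}
We have $\dim\HH(\bd)=n-1$ if and only if $\bb$ dominates none of
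\[(2,2,2),\quad(6,6),\quad(4,1,4),\quad(6,4,1),\quad(4,1,2,1).\]
For $d_1\ge2$, this holds if and only if $P$ has finitely many orbits on $\N_\pp$.
\end{theorem}
\begin{proof}
The Main Theorem of \cite{BB} says that $m(\pp)>0$ exactly when $\bb$ dominates one of these five vectors or one of
\[(1,4,6),\quad(1,2,1,4),\quad(1,4,4,1),\quad(1,2,1,2,1).\]
If $d_1\ge2$ and $\bb$ dominates one of the last four, then it dominates $(2,2,2)$. If $d_1=1$ and $p\ge2$, merging the first two blocks changes neither $\dim\HH(\bd)$ nor the condition in the theorem. By \eqref{hup}, the condition is therefore sufficient.

For necessity, note that forgetting intermediate members of a chain is a surjective map. By Lemma \ref{coll}, it is then enough to prove $\dim\HH(\bd)\ge n$ for the five vectors themselves.

Take a chain of homogeneous ideals whose quotients have Hilbert functions $H_1,\dots,H_p$, and put $H_0=0$. It grades $V$ and $\pp$. The triples in $\CC(\pp_{\ge1})\times V$ with $(x,y)^tK[x,y]v=V_{\ge t}$ for all $t$ form a nonempty open set. An element of $P$ carrying one such triple to another lies in $\pp_{\ge0}$. So the count \eqref{count} gives
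\begin{align*}
\dim\HH(\bd)&\ge n+\dim\pp_1-\dim\pp_0\\
&=n+\sum_{i,t}\big(H_i(t)-H_{i-1}(t)\big)\big(H_i(t-1)-H_i(t)\big).
\end{align*}
The last sum vanishes for the lex-segment ideals with the following Hilbert functions.
\[\begin{array}{c|l}
\bb&H_1,\dots,H_p\\\hline
(2,2,2)&(1,1),\ (1,2,1),\ (1,2,2,1)\\
(6,6)&(1,2,2,1),\ (1,2,3,3,2,1)\\
(4,1,4)&(1,2,1),\ (1,2,2),\ (1,2,3,2,1)\\
(6,4,1)&(1,2,2,1),\ (1,2,3,3,1),\ (1,2,3,3,2)\\
(4,1,2,1)&(1,2,1),\ (1,2,2),\ (1,2,3,1),\ (1,2,3,2)
\end{array}\]
These gradings are those of the infinite families in \cite[Section 4.2]{BB}.
\end{proof}

\end{document}
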